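\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\scH}{\mathcal{H}}
\newcommand{\scM}{\mathcal{M}}
\newcommand{\scE}{\mathcal{E}}
\newcommand{\scJ}{\mathcal{J}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\avg}{\frac1V\int_X}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ent}{Ent}

\title[Optimal criteria for coercivity of the Mabuchi functional]{Optimal alpha and delta invariant criteria for coercivity of the Mabuchi functional}
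\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a K\"ahler class of slope $\mu$ and nef threshold $s$ on a compact $n$-dimensional manifold. We show that its Mabuchi functional is coercive if $\alpha>\max\{\frac{n}{n+1}\mu,\frac12(n\mu-(n-1)s)\}$, or if $\delta>n\mu-(n-1)s$. This removes the nefness hypothesis from a theorem of Dervan and the ampleness hypothesis from a theorem of K.~Zhang. In their equivariant form, the first bound is optimal on the whole Fano range that Dervan's hypothesis excludes, and the second on the whole Fano range. We also prove that Dervan's one-parameter family of classes on a degree one del Pezzo surface contains constant scalar curvature metrics wherever it is ample.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Chen--Cheng \cite{CC}, a K\"ahler class contains a constant scalar curvature K\"ahler (cscK) metric as soon as its Mabuchi functional is coercive. The converse holds when the automorphism group is discrete \cite{BDL}. Coercivity is hard to verify, so one looks for sufficient conditions involving a few computable invariants. The model is Tian's theorem that an $n$-dimensional Fano manifold with alpha invariant greater than $\frac{n}{n+1}$ is K\"ahler--Einstein \cite{T1}.

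Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$. Let $G$ be a compact, possibly trivial, group of automorphisms preserving $\omega$. We write $\scH$ for the space of K\"ahler potentials and $\scH^G$ for the $G$-invariant ones. The entropy $H$ and Aubin's functionals $I,J$ are recalled in Section \ref{sec:coer}.

\begin{definition}
The \emph{slope} and the \emph{nef threshold} of $[\omega]$ are
$$\mu=\frac{c_1(X)\cdot[\omega]^{n-1}}{[\omega]^n},\qquad s=\max\{t\in\R: c_1(X)-t[\omega]\text{ is nef}\}.$$
Its \emph{alpha} and \emph{delta invariants} are
\begin{align*}
\alpha_G&=\sup\Big\{\gamma: \int_Xe^{-\gamma(\phi-\sup\phi)}\omega^n\text{ is bounded above on }\scH^G\Big\},\\
\delta_G&=\sup\big\{\gamma: H-\gamma(I-J)\text{ is bounded below on }\scH^G\big\}.
\end{align*}
We drop the subscript when $G$ is trivial.
\end{definition}

One always has $s\le\mu$, and $X$ is Fano exactly when $s>0$. For an ample $\R$-line bundle, $\delta$ is the algebraic invariant of Fujita--Odaka \cite{FO}, by a theorem of K.~Zhang \cite{Z2}. Dervan extended Tian's criterion as follows.

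\begin{theorem}[{\cite[Theorem 1.3]{D}}]\label{thm:dervan}
If $\alpha_G>\frac{n}{n+1}\mu$ and $s\ge\frac{n}{n+1}\mu$, then the Mabuchi functional is coercive on $\scH^G$.
\end{theorem}

On a Fano manifold the second hypothesis confines $[\omega]$ to a neighbourhood of the anticanonical ray. Our main result places no restriction on the class.

\begin{theorem}\label{thm:main}
Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\displaystyle\alpha_G>\max\Big\{\frac{n}{n+1}\mu,\ \frac{n\mu-(n-1)s}{2}\Big\}$,
\item[(ii)] $\delta_G>n\mu-(n-1)s$.
\end{itemize}
Then the Mabuchi functional is coercive on $\scH^G$. In particular, if $G$ is trivial then $[\omega]$ contains a cscK metric.
\end{theorem}

Condition (i) can be rewritten as
\begin{equation}\label{eq:rewrite}
\alpha_G>\frac{n}{n+1}\mu+\frac{n-1}{2}\max\Big\{0,\frac{n}{n+1}\mu-s\Big\},
\end{equation}
so it contains Theorem \ref{thm:dervan}. Dervan also proved a variant \cite[Theorem 2.10]{D}, which is \eqref{eq:rewrite} with the coefficient $n$ in place of $\frac{n-1}{2}$. Our coefficient is the best possible.

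\begin{theorem}\label{thm:sharp}
Let $n\ge2$.
\begin{itemize}
\item[(a)] For each $\rho\in(0,\frac{n}{n+1}]$ there is a triple $(X,\omega,G)$, with $X$ Fano of dimension $n$ and $s/\mu=\rho$, for which equality holds in (i) and the Mabuchi functional is not coercive on $\scH^G$.
\item[(b)] The same is true of (ii), for each $\rho\in(0,1]$.
\item[(c)] There is a polarised surface, with $G$ trivial, for which equality holds in (i) and there is no cscK metric.
\end{itemize}
\end{theorem}

Both criteria are invariant under scaling. So on these ranges of $s/\mu$, no smaller function of $(n,\mu,s)$ can serve in Theorem \ref{thm:main}. The examples in (a) and (b) use a nontrivial group. We do not claim optimality for $s<0$. Nor do we claim it for (i) when $s>\frac{n}{n+1}\mu$, where the bound is that of Tian and Dervan.

The closest earlier result to (ii) is the following. It builds on the criterion of Li--Shi--Yao \cite{LSY}, in which $\frac{n+1}{n}\alpha\le\delta$ plays the role of $\delta$.

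\begin{theorem}[Zhang \cite{Z1,Z2}]\label{thm:zhang}
If $\delta>n\mu-(n-1)s$, and in addition $\delta[\omega]-c_1(X)$ is a K\"ahler class, then the Mabuchi functional is coercive.
\end{theorem}

The additional hypothesis is there because the proof uses the J-equation, which is elliptic only for a positive auxiliary form. The same is true of criteria that combine $\delta$ with G.~Chen's numerical theorem on the J-equation \cite{GC}; see \cite{SD1,SD2}. Those criteria use intersection numbers with all subvarieties, and can be finer than (ii) where they apply. The hypothesis fails, however, whenever a curve of positive anticanonical degree has small enough area.

We avoid the J-equation by a new estimate for Donaldson's functional $\scJ_\theta$ (see Definition \ref{def:functionals}). For a closed real $(1,1)$-form $\theta$, put $c_\theta=n[\theta]\cdot[\omega]^{n-1}/[\omega]^n$.

\begin{theorem}\label{thm:energy}
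Suppose $[\theta]$ is nef. For each $\epsilon>0$ there is a constant $C$ such that
$$\scJ_\theta\le(c_\theta+\epsilon)(I-J)+C\qquad\text{on }\scH.$$
\end{theorem}

When $c_\theta[\omega]-[\theta]$ is K\"ahler this follows from Weinkove's theorem on the J-flow \cite{W}. The point is that no such assumption is needed. One might hope that positivity can likewise be dropped from Chen's theorem. In Section \ref{sec:sharp} we show that this is so on projective surfaces, and false in dimension three.

Our last result concerns the example to which Theorem \ref{thm:dervan} was first applied. Let $X$ be a smooth del Pezzo surface of degree one, let $E\subset X$ be a $(-1)$-curve, and put $L_\lambda=-K_X+(1-\lambda)E$. This class is ample exactly for $0<\lambda<\frac43$. For general $X$, coercivity was proved in \cite[Corollary 1.5]{D} for $\frac19(10-\sqrt{10})<\lambda<\sqrt{10}-2$. Cheltsov--Martinez-Garcia \cite{CM} showed that on every such $X$, and for rational classes, the first hypothesis of Theorem \ref{thm:dervan} follows from the second. Gluing \cite{AP} handles $\lambda$ very near the ends of the ample interval. We obtain the whole interval.

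\begin{theorem}\label{thm:dp}
For every smooth del Pezzo surface of degree one and every real $\lambda\in(0,\frac43)$, the class $L_\lambda$ contains a cscK metric, and its Mabuchi functional is coercive.
\end{theorem}

This needs more than Theorem \ref{thm:main}. We use part of the entropy to offset the failure of nefness, by way of the valuative criterion of \cite{Li,BJ2,MW}.

Several ideas in the proofs come from earlier work. Writing energies as integrals over a one-parameter family of envelopes is due to Ross--Witt Nystr\"om \cite{RWN}, and was carried out for twisted energies and the entropy by Xia \cite{X}. We smooth the envelopes by Berman's method \cite{B,GLZ}. Solving an auxiliary equation to reduce an inequality to linear algebra follows Popovici \cite{P} and Lehmann--Xiao \cite{LX}. The inequality of Lemma \ref{lem:pointwise} is modelled on Bonnesen's linear form of the Brunn--Minkowski inequality \cite{Sch}.

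\medskip
\noindent{\bf Notation and conventions:} We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$, $\omega_\phi=\omega+dd^c\phi$ and $V=\int_X\omega^n$, and normalise $\Ric\omega$ to lie in $c_1(X)$. Constants $C$ may change from line to line, but never depend on the potential $\phi$. We abbreviate log canonical to lc.

\section{Coercivity of the Mabuchi functional}\label{sec:coer}

\begin{definition}\label{def:functionals}
For $\phi\in\scH$ and a closed real $(1,1)$-form $\chi$, set
\begin{gather*}
\scE(\phi)=\frac{1}{n+1}\sum_{j=0}^n\avg\phi\,\omega^j\wedge\omega_\phi^{n-j},\qquad H(\phi)=\avg\log\frac{\omega_\phi^n}{\omega^n}\,\omega_\phi^n,\\
I(\phi)=\avg\phi\,(\omega^n-\omega_\phi^n),\qquad J(\phi)=\avg\phi\,\omega^n-\scE(\phi),\\
\scJ_\chi(\phi)=\sum_{j=0}^{n-1}\avg\phi\,\chi\wedge\omega^j\wedge\omega_\phi^{n-1-j}-c_\chi\scE(\phi).
\end{gather*}
The \emph{Mabuchi functional} is $\scM=H-\scJ_{\Ric\omega}$. A functional is \emph{coercive} if it is bounded below by $\gamma(I-J)-C$ for some $\gamma>0$.
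\end{definition}

We use the following standard facts \cite{T2}. All these functionals except $\scE$ are unchanged by adding constants to $\phi$. One has
\begin{equation}\label{eq:IJ}
0\le\tfrac1nJ\le I-J\le nJ,\qquad\text{and}\qquad-\scE(\phi)\le J(\phi)+C\ \text{ if }\sup\phi=0.
\end{equation}
Along a path of potentials,
\begin{equation}\label{eq:var}
\dot\scE=\avg\dot\phi\,\omega_\phi^n,\qquad\dot\scJ_\chi=\avg\dot\phi\,(n\chi\wedge\omega_\phi^{n-1}-c_\chi\omega_\phi^n).
\end{equation}
The functional $\scJ_\chi$ is linear in $\chi$, and $\scJ_\omega=I-J$. Since $\scJ_{dd^cf}(\phi)=\avg f(\omega_\phi^n-\omega^n)$ is bounded, $\scJ_\chi$ depends only on $[\chi]$ up to a bounded term.

The next lemma contains the two estimates behind Theorem \ref{thm:dervan}.

\begin{lemma}\label{lem:easy}
\begin{itemize}
\item[(a)] If $0<\gamma<\alpha_G$, then $H\ge\gamma I-C$ on $\scH^G$.
\item[(b)] If $[\theta]$ is nef and $\epsilon>0$, then $\scJ_\theta\le(c_\theta+\epsilon)J+C$ on $\scH$.
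\end{itemize}
\end{lemma}

\begin{proof}
Let $\sup\phi=0$. Jensen's inequality gives
$$-H(\phi)-\gamma\avg\phi\,\omega_\phi^n\le\log\avg e^{-\gamma\phi}\omega^n\le C,$$
and $-\avg\phi\,\omega_\phi^n\ge I(\phi)$. This proves (a). For (b), choose a K\"ahler form $\theta'\in[\theta]+\frac\epsilon n[\omega]$. Then $\scJ_\theta\le\scJ_{\theta'}+C$, and $\scJ_{\theta'}(\phi)\le-c_{\theta'}\scE(\phi)$ because $\phi\le0$. Now apply \eqref{eq:IJ}.
\end{proof}

Theorem \ref{thm:energy} says that $J$ can be replaced by $I-J$ in (b). Its proof rests on the following piece of linear algebra.

\begin{lemma}\label{lem:pointwise}
Let $\Theta,P$ be positive $(1,1)$-forms on the vector space $\C^k$, $k\ge2$. Let $\Sigma$ be a real $(1,1)$-form with at least $k-1$ positive eigenvalues. Suppose $\Theta\wedge P^{k-1}=y\,\Theta\wedge\Sigma^{k-1}$ with $y>0$. Then
$$kP^{k-1}\wedge\Sigma\ \ge\ y\,\Sigma^k+(k-1)\,y^{-1/(k-1)}P^k.$$
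\end{lemma}

\begin{proof}
Replacing $P$ by $y^{-1/(k-1)}P$ reduces us to $y=1$. Choose coordinates in which $P$ is the identity and $\Sigma$ is diagonal, with entries $\lambda_1\le\dots\le\lambda_k$. Then $\lambda_2>0$. Put $q_j=\prod_{i\ne j}\lambda_i$. The hypothesis says that the mean of the $q_j$, weighted by the positive diagonal entries of $\Theta$, is $1$. We must show that $F(1)\ge k-1$, where
$$F(r)=r\sum_i\lambda_i-r^k\prod_i\lambda_i.$$

If $\lambda_1\le0$, then $q_j\le0$ for $j\ge2$, so $q_1\ge1$. By the AM--GM inequality,
$$F(1)=\lambda_1(1-q_1)+\sum_{i\ge2}\lambda_i\ge(k-1)q_1^{1/(k-1)}\ge k-1.$$

If $\lambda_1>0$, then $q_1\ge1\ge q_k$. So the numbers $r_j=q_j^{-1/(k-1)}$ satisfy $r_1\le1\le r_k$. By AM--GM again, $F(r_j)=r_j\sum_{i\ne j}\lambda_i\ge k-1$. As $F$ is concave on $(0,\infty)$, we get $F(1)\ge k-1$.
\end{proof}

To arrange the hypothesis of this lemma at every point, we solve a Hessian equation. Let $\Gamma\subset\R^k$ be the cone on which the first $k-1$ elementary symmetric polynomials are positive. Recall that $\Gamma$ is convex, and that any two entries of a vector in $\Gamma$ have positive sum. The following is a case of Sz\'ekelyhidi's solution of the complex Hessian equation \cite{Sz}, which extends that of Dinew--Ko{\l}odziej \cite{DK}.

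\begin{theorem}\label{thm:hess}
Let $\Theta$ and $\Sigma_0$ be K\"ahler forms on a compact connected manifold of dimension $k\ge2$. Let $\Omega$ be a smooth positive volume form of mass $\int\Theta\wedge\Sigma_0^{k-1}$. Then there is a smooth function $u$, unique up to a constant, such that $\Sigma=\Sigma_0+dd^cu$ has eigenvalues in $\Gamma$ with respect to $\Theta$, and $\Theta\wedge\Sigma^{k-1}=\Omega$.
\end{theorem}

The form $\Sigma$ need not be positive. Adding one flat direction gives a lower bound for it that does not depend on $\Omega$.

\begin{lemma}\label{lem:aux}
Let $\theta$ be a K\"ahler form on $X$ and let $\epsilon>0$. Let $\Omega$ be a smooth positive volume form of mass $(c_\theta+\epsilon)V$. Then there is a smooth function $u$ with $\sup u=0$ such that $\sigma=\omega+dd^cu$ has the following properties.
\begin{itemize}
\item[(a)] $\sigma+\epsilon^{-1}\theta>0$.
\item[(b)] For every K\"ahler form $p$, the function $y=(n\theta\wedge p^{n-1}+\epsilon p^n)/\Omega$ satisfies
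$$n\,p^{n-1}\wedge\sigma\ \ge\ y\,\sigma^n+(ny^{-1/n}-1)\,p^n.$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $T$ be an elliptic curve with a flat K\"ahler form $\omega_T$. Apply Theorem \ref{thm:hess} on $X\times T$, with $k=n+1$, $\Theta=\theta+\epsilon\omega_T$, $\Sigma_0=\omega+\omega_T$ and the volume form $\Omega\wedge\omega_T$. The masses agree, because
\begin{equation}\label{eq:prod}
\Theta\wedge(\chi+\omega_T)^n=(n\theta\wedge\chi^{n-1}+\epsilon\chi^n)\wedge\omega_T
\end{equation}
for every $(1,1)$-form $\chi$ on $X$. By uniqueness, the solution with $\sup u=0$ is invariant under translations of $T$. So it is a function on $X$, and $\Sigma=\sigma+\omega_T$.

The eigenvalues of $\Sigma$ with respect to $\Theta$ are $\epsilon^{-1}$ and those of $\sigma$ with respect to $\theta$. Any two have positive sum. This gives (a), and shows that at least $n$ of them are positive.

For $P=p+\omega_T$, equation \eqref{eq:prod} gives $\Theta\wedge P^n=y\,\Theta\wedge\Sigma^n$. Moreover
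$$P^n\wedge\Sigma=(p^n+np^{n-1}\wedge\sigma)\wedge\omega_T,\qquad\Sigma^k=k\sigma^n\wedge\omega_T,\qquad P^k=kp^n\wedge\omega_T.$$
So (b) follows from Lemma \ref{lem:pointwise}.
\end{proof}

Next we choose a path along which to integrate \eqref{eq:var}. Fix $\phi\in\scH$ with $\sup\phi=0$. For $\tau\in\R$, the Aubin--Yau theorem gives a unique $\psi_\tau\in\scH$ such that $p=\omega+dd^c\psi_\tau$ satisfies
\begin{equation}\label{eq:path}
p^n=A+B,\qquad\text{where }A=e^{\psi_\tau+\tau}\omega^n,\quad B=e^{\psi_\tau-\phi}\omega_\phi^n.
\end{equation}
It depends smoothly on $\tau$. It is a smooth substitute for the $\omega$-plurisubharmonic envelope of $\min\{\phi,-\tau\}$. Put
$$w=-\partial_\tau\psi_\tau,\qquad m(\tau)=\avg A.$$

\begin{lemma}\label{lem:path}
The following hold.
\begin{itemize}
\item[(a)] $n\,dd^cw\wedge p^{n-1}=wB-(1-w)A$. Moreover $0<w<1$ and $A\le\omega^n$.
\item[(b)] $\avg wp^n=m$ and $\avg wB=\avg(1-w)A=m'$.
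\item[(c)] For every closed real $(1,1)$-form $\chi$,
$$\scJ_\chi(\phi)=\int_\R\Big(\avg nw\,\chi\wedge p^{n-1}-c_\chi m\Big)d\tau.$$
\item[(d)] $\int_\R m'\,d\tau=1$ and $\int_\R|\tau|\,m'\,d\tau\le2-\scE(\phi)$.
\end{itemize}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:path} in $\tau$ gives the equation in (a). Its right side is $w(A+B)-A$, so evaluating at the extrema of $w$ gives $0<w<1$. At a maximum of $\psi_\tau$ we have $p^n\le\omega^n$, whence $\psi_\tau+\tau\le0$ and $A\le\omega^n$. Similarly, looking at a maximum of $\psi_\tau-\phi$ gives $\psi_\tau\le\phi$. Part (b) follows by integrating the equation in (a), since $\partial_\tau A=(1-w)A$.

To understand the ends of the path, put $t=e^\tau/(1+e^\tau)$ and $\Psi_t=\psi_\tau-\log(1-t)$. Then \eqref{eq:path} reads
$$(\omega+dd^c\Psi_t)^n=e^{\Psi_t}\big(t\,\omega^n+(1-t)e^{-\phi}\omega_\phi^n\big).$$
This equation has a unique solution depending smoothly on $t$ in the closed interval $[0,1]$, with $\Psi_0=\phi$ and $\Psi_1=0$. So (c) follows from \eqref{eq:var} and (b), and the integral converges absolutely. Also $m=t\avg e^{\Psi_t}\omega^n$ is smooth in $t\in[0,1]$. Hence $m$ tends exponentially to $0$ as $\tau\to-\infty$ and to $1$ as $\tau\to+\infty$, and
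$$\int_\R m'\,d\tau=1,\qquad\int_\R|\tau|m'\,d\tau=\int_{-\infty}^0m\,d\tau+\int_0^\infty(1-m)\,d\tau.$$
Since $\psi_\tau\le\phi\le0$ we have $m\le e^\tau$, so $\int_{-\infty}^0m\,d\tau\le1$. Finally $\partial_\tau\scE(\psi_\tau)=-m$, while $\psi_\tau\to\phi$ as $\tau\to-\infty$ and $\psi_\tau+\tau\to0$ as $\tau\to+\infty$. Therefore
$$\int_0^\infty(1-m)\,d\tau=-\scE(\psi_0)=-\scE(\phi)+\int_{-\infty}^0m\,d\tau\le1-\scE(\phi).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
As in Lemma \ref{lem:easy}(b), we may assume that $\theta$ is a K\"ahler form. Fix $\epsilon>0$ and put $c=c_\theta+\epsilon$. Take $\phi\in\scH$ with $\sup\phi=0$, and use the path \eqref{eq:path}. Define
$$g(\tau)=\frac1c\cdot\avg w\,(n\theta\wedge p^{n-1}+\epsilon p^n),\qquad h(\tau)=\avg nw\,\omega\wedge p^{n-1}.$$
Since $0<w<1$ we have $0<g<1$. By Lemma \ref{lem:path}(b) and (c),
\begin{equation}\label{eq:slices}
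\scJ_\theta(\phi)=c\int_\R(g-m)\,d\tau,\qquad(I-J)(\phi)=\int_\R(h-nm)\,d\tau.
\end{equation}
We compare the two integrands for a fixed $\tau$.

Apply Lemma \ref{lem:aux} to $\Omega=g^{-1}w\,(n\theta\wedge p^{n-1}+\epsilon p^n)$, which has mass $cV$. Then $y=g/w$, and $y^{-1/n}\ge w^{1/n}\ge w$. Multiplying the inequality in Lemma \ref{lem:aux}(b) by $w$ gives
$$nw\,p^{n-1}\wedge\sigma\ \ge\ g\,\sigma^n+(n-1)w\,p^n-nw(1-w)\,p^n.$$
Here $g$ is constant on $X$ and $\int_X\sigma^n=V$. Also $w(1-w)p^n\le(1-w)A+wB$. So Lemma \ref{lem:path}(b) gives
\begin{equation}\label{eq:lower}
\avg nw\,p^{n-1}\wedge\sigma\ \ge\ g+(n-1)m-2nm'.
\end{equation}
On the other hand, integrating by parts and using Lemma \ref{lem:path}(a) and $u\le0$,
\begin{equation}\label{eq:upper}
\avg nw\,p^{n-1}\wedge\sigma=h+\avg u\,\big(wB-(1-w)A\big)\le h+\avg(-u)(1-w)A.
\end{equation}

By Lemma \ref{lem:aux}(a), $u$ is a K\"ahler potential for the fixed form $\omega+\epsilon^{-1}\theta$. The alpha invariant of this form is positive \cite{T1}. So there are $\gamma,C>0$, depending only on $\omega,\theta,\epsilon$, with $\avg e^{-\gamma u}\omega^n\le C$. For every $r\ge0$ we have $-u\le r+\gamma^{-1}e^{-\gamma(u+r)}$. Since $0\le(1-w)A\le\omega^n$, it follows that
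$$\avg(-u)(1-w)A\le rm'+C\gamma^{-1}e^{-\gamma r}.$$
Take $r=\epsilon|\tau|$, and combine this with \eqref{eq:lower} and \eqref{eq:upper}:
$$g-m\ \le\ (h-nm)+(2n+\epsilon|\tau|)\,m'+C\gamma^{-1}e^{-\gamma\epsilon|\tau|}.$$

The function $u$ no longer appears, and we may integrate over $\tau$. By \eqref{eq:slices}, Lemma \ref{lem:path}(d) and \eqref{eq:IJ},
$$\frac{\scJ_\theta(\phi)}{c_\theta+\epsilon}\le(I-J)(\phi)-\epsilon\,\scE(\phi)+C\le(1+n\epsilon)(I-J)(\phi)+C.$$
As $\epsilon>0$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The form $\theta=\Ric\omega-s\omega$ has nef class, and $c_\theta=n(\mu-s)\ge0$. We have
$$\scM=H-s(I-J)-\scJ_\theta.$$
Let $\phi\in\scH^G$ be nonconstant and put $z=J(\phi)/(I-J)(\phi)$. Then $z\in[\frac1n,n]$ by \eqref{eq:IJ}, and $I=(1+z)(I-J)$. Fix $0<\alpha'<\alpha_G$, $\delta'<\delta_G$ and $\epsilon>0$. We bound $H$ by Lemma \ref{lem:easy}(a) or by the definition of $\delta_G$. We bound $\scJ_\theta$ by Lemma \ref{lem:easy}(b) if $z\le1$, and by Theorem \ref{thm:energy} if $z\ge1$. This gives
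\begin{equation}\label{eq:master}
\scM\ \ge\ \Big(\max\{\delta',(1+z)\alpha'\}-s-n(\mu-s)\min\{1,z\}-\epsilon\Big)(I-J)-C.
\end{equation}

The bracket is at least $\delta'-(n\mu-(n-1)s)-\epsilon$. Under (ii) this is positive for suitable $\delta'$ and $\epsilon$.

The bracket is also at least $\ell(z)-\epsilon$, where
$$\ell(z)=(1+z)\alpha'-s-n(\mu-s)\min\{1,z\}.$$
The function $\ell$ is affine on $[\frac1n,1]$ and increasing on $[1,n]$. So its minimum is one of
$$\ell(\tfrac1n)=\tfrac{n+1}{n}\alpha'-\mu,\qquad\ell(1)=2\alpha'-\big(n\mu-(n-1)s\big).$$
Under (i), both are positive for suitable $\alpha'$, and we take $\epsilon$ smaller than both. In either case $\scM$ is coercive. The last assertion follows from \cite{CC}.
\end{proof}

The bracket in \eqref{eq:master} is nondecreasing for $z\ge1$. So the same inequality proves a criterion that uses both invariants and contains (i) and (ii).

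\begin{theorem}
If $\max\{\delta_G,(1+z)\alpha_G\}>s+n(\mu-s)z$ for all $z\in[\frac1n,1]$, then the Mabuchi functional is coercive on $\scH^G$.
\end{theorem}

\section{Optimality of the criteria}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $X=\pr^1\times\pr^{n-1}$, and let $\omega_1,\omega_2$ be the Fubini--Study forms of the factors, scaled so that $\Ric\omega_i=\omega_i$. For $0<r\le1$ put $\omega=\omega_1+r^{-1}\omega_2$. Let $G=PU(n)$ act on the second factor. Then
$$s=r,\qquad n\mu=1+(n-1)r,\qquad n\mu-(n-1)s=1.$$
The $G$-invariant potentials are pulled back from $\pr^1$. On them, $H$, $I$, $J$ and $\scM$ agree with the corresponding functionals of $(\pr^1,\omega_1)$. There $\alpha=\frac12$, and $\scM=H-(I-J)$ is bounded below. It is not coercive, since it is constant on the orbit of $\omega_1$ under $PGL_2(\C)$. Hence $\alpha_G=\frac12$, $\delta_G=1$, and $\scM$ is not coercive on $\scH^G$.

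The ratio $s/\mu=nr/(1+(n-1)r)$ takes every value in $(0,1]$, which proves (b). It lies in $(0,\frac{n}{n+1}]$ exactly when $r\le\frac12$. In that case the maximum in (i) equals $\frac12$, which proves (a).

For (c), let $X$ be the projectivisation of the nonsplit extension of $\scO$ by $\scO$ on an elliptic curve. This bundle is not polystable, so $X$ has no cscK metric \cite{AT}. Let $F$ be a fibre and $S$ the section with $S^2=0$. These span the nef cone, and $-K_X\equiv2S$. For $L=2S+F$ we find $\mu=\frac12$ and $s=0$, so the maximum in (i) is $\frac12$.

By Demailly's theorem \cite[Appendix]{CS}, $\alpha$ is the infimum of the log canonical thresholds of effective $\mathbb Q$-divisors $D\sim_{\mathbb Q}L$. Taking $D=2S+F$ gives $\alpha\le\frac12$. Given any $D$ and any fibre $F'$, write $D=xF'+D'$ with $F'$ not in the support of $D'$. Then $x\le D\cdot S=1$ and $D'\cdot F'=2$. By inversion of adjunction $(X,F'+\frac12D')$ is lc along $F'$, and hence so is $(X,\frac12D)$. Thus $\alpha=\frac12$.
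\end{proof}

For $r<\frac12$ the first example has $\alpha_G>\frac{n}{n+1}\mu$, and so does the example in (c). So the second hypothesis of Theorem \ref{thm:dervan} cannot simply be deleted.

We now ask how far positivity can be removed from the theory of $\scJ_\chi$. The following is Weinkove's criterion \cite{W} without the assumption $\chi>0$.

\begin{corollary}\label{cor:J}
Let $n\ge2$ and let $\chi$ be any closed real $(1,1)$-form. If $c_\chi[\omega]-(n-1)[\chi]$ is K\"ahler, then $\scJ_\chi$ is coercive.
\end{corollary}

\begin{proof}
Choose $t<c_\chi/(n-1)$ such that $\theta=t\omega-\chi$ has nef class. Then $c_\theta=nt-c_\chi$, and Theorem \ref{thm:energy} gives
$$\scJ_\chi=t(I-J)-\scJ_\theta\ge\big(c_\chi-(n-1)t-\epsilon\big)(I-J)-C.\qedhere$$
\end{proof}

For $\chi>0$, G.~Chen \cite{GC} proved that $\scJ_\chi$ is coercive if and only if, for some $\gamma>0$,
\begin{equation}\label{eq:numerical}
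\int_Z(c_\chi\omega^k-k\chi\wedge\omega^{k-1})\ge\gamma\int_Z\omega^k\qquad\text{for all subvarieties $Z$ of dimension $k<n$.}
\end{equation}
This is a uniform version of a conjecture of Lejmi--Sz\'ekelyhidi \cite{LS}. On a projective surface, \eqref{eq:numerical} says that $c_\chi[\omega]-[\chi]$ is K\"ahler, so by Corollary \ref{cor:J} it implies coercivity for arbitrary $\chi$. Compare \cite{SD1}, and \cite[Remark 2.5]{SD2} for the case $[\chi]=c_1(K_X)$. In dimension three this fails.

\begin{proposition}
There is a Fano threefold with a K\"ahler form $\omega$ and a closed form $\chi$ such that \eqref{eq:numerical} holds but $\scJ_\chi$ is unbounded below.
\end{proposition}

\begin{proof}
Let $X\subset\pr^2\times\pr^2$ be the flag variety, with hyperplane classes $h_1,h_2$. Thus $h_i^3=0$ and $h_1^2h_2=h_1h_2^2=1$. Take $[\omega]=L=h_1+h_2$ and $[\chi]=6h_1-h_2$, so that $c_\chi=\frac{15}{2}>0$. The class $c_\chi L-[\chi]=\frac32h_1+\frac{17}2h_2$ is ample. The class $c_\chi L^2-2[\chi]L$ has degree $\frac{29}2$ on $h_1$ and $\frac12$ on $h_2$. As $h_1,h_2$ span the effective cone, \eqref{eq:numerical} holds.

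Consider the deformation to the normal cone of a smooth divisor in $|h_2|$, with parameter $\frac34$. This is an ample test configuration, since $L-xh_2$ is ample for $x<1$. Along an associated smooth ray, the asymptotic slope of $\scJ_\chi$ is a positive multiple of
$$\int_0^{3/4}\big(3(L-xh_2)^2\cdot[\chi]-c_\chi(L-xh_2)^3\big)dx=\int_0^{3/4}\tfrac32x(1-3x)\,dx<0.$$
Here we use the usual slope formula \cite{LS,BHJ}, which is linear in $\chi$ and so needs no positivity.
\end{proof}

\section{Del Pezzo surfaces of degree one}

In this section $X$ is a smooth projective surface, $K=K_X$, and $L$ is an ample $\R$-divisor with $V=L^2$. All divisors have real coefficients.

We first recall the valuative criterion. A \emph{divisorial measure} is a probability measure $\nu=\sum\xi_i\delta_{v_i}$ with $\xi_i>0$, supported on finitely many distinct valuations. Each $v_i$ is either trivial, or equal to $c_i\ord_{F_i}$, where $c_i>0$ and $F_i$ is a prime divisor on a fixed smooth model $\pi:Y\to X$. Its entropy is $\Ent(\nu)=\sum\xi_iA_X(v_i)$, where $A_X$ is the log discrepancy.

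Given real numbers $t=(t_i)$ and $\tau$, let $Z_\tau$ be the smallest effective divisor on $Y$ whose coefficient along $F_i$ is at least $(\tau-t_i)/c_i$ for each nontrivial $v_i$. Let $t_*$ be the $t_i$ attached to the trivial valuation, or $+\infty$ if that valuation does not occur. Set
$$f_L(t)=\tau_0+\frac1V\int_{\tau_0}^{t_*}\vol(\pi^*L-Z_\tau)\,d\tau,$$
which is independent of the choice of $\tau_0\le\min t_i$. This is the expected vanishing order of the filtration defined by $\min_i(v_i+t_i)$. The energy of $\nu$ is
\begin{equation}\label{eq:norm}
\|\nu\|_L=\sup_t\Big(f_L(t)-\sum\xi_it_i\Big).
\end{equation}
It is a differentiable function of $L$, homogeneous of degree one. For these facts see \cite{BJ1,BJ2,MW}. (In \cite{MW} the formula is displayed with all $c_i=1$; we have written out the general case.) The next theorem is due to Li \cite{Li} and Boucksom--Jonsson \cite{BJ2} for rational classes, and to Mesquita-Piccione--Witt Nystr\"om \cite{MW} in general.

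\begin{theorem}\label{thm:val}
Put $\beta(\nu)=\Ent(\nu)+\frac{d}{dr}\big|_{r=0}\|\nu\|_{L+rK}$. Suppose there is $\gamma>0$ such that $\beta(\nu)\ge\gamma\|\nu\|_L$ for all divisorial measures $\nu$. Then $c_1(L)$ contains a unique cscK metric.
\end{theorem}

We deduce a version of Theorem \ref{thm:dervan} for surfaces in which $-K-\frac23\mu L$ may be negative on some curves.

\begin{proposition}\label{prop:surface}
Suppose $\mu>0$. Let $\alpha_0>0$ and $\kappa\ge0$ satisfy $\kappa+\frac{2\mu}{3\alpha_0}<1$. Assume the following.
\begin{itemize}
\item[(a)] The pair $(X,\alpha_0D)$ is lc for every effective $D\equiv L$.
\item[(b)] For every effective $N$ with $L-N$ nef, there is an effective $D$, supported in the support of $N$, such that $(X,D)$ is lc and
$$N\cdot(-K-\tfrac23\mu L)+\kappa\,(L-N)\cdot D\ge0.$$
\end{itemize}
Then $c_1(L)$ contains a unique cscK metric.
\end{proposition}

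\begin{proof}
Fix $\nu$. The function in \eqref{eq:norm} is continuous and invariant under adding a common constant to the $t_i$. Also $f_L(t)-\min t_i$ is bounded. So the supremum is attained, at $t$ say.

Fix $\tau_0<\min t_i$, and let $\tau_1$ be the supremum of those $\tau<t_*$ for which $\pi^*L-Z_\tau$ is big. The coefficients of $Z_\tau$ are convex in $\tau$ and vanish at $\tau_0$. Hence $\pi^*L-Z_\tau$ is not pseudoeffective for $\tau_1<\tau<t_*$. For $\tau<\tau_1$, write $\pi^*L-Z_\tau=P+R$ for the Zariski decomposition, with $P=P_\tau$ nef. Below, integrals are over $\tau\in(\tau_0,\tau_1)$, and we omit $\pi^*$ from intersection numbers.

The volume is locally Lipschitz, and its differential at $\pi^*L-Z_\tau$ is intersection with $2P$. So we may differentiate $f_L(t)$ under the integral sign. For any class $\chi$ we have $\|\nu\|_{L+r\chi}\ge f_{L+r\chi}(t)-\sum\xi_it_i$, with equality at $r=0$. The derivatives of the two sides at $r=0$ therefore agree. Taking $\chi=K$ and $\chi=L$ gives
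\begin{equation}\label{eq:beta}
\beta(\nu)=\Ent(\nu)+\frac2V\int(P\cdot K+\mu P^2),\qquad\|\nu\|_L=\frac2V\int(P\cdot L-P^2).
\end{equation}

We estimate the entropy in two ways. For $\tau<\tau_1$ there is an effective $D\equiv L$ with $\pi^*D\ge Z_\tau$. So (a) gives $A_X(v_i)\ge\alpha_0(\tau_1-t_i)$. This also holds for the trivial valuation, as $\tau_1\le t_*$. Summing over $i$,
\begin{equation}\label{eq:ent1}
\Ent(\nu)\ge\alpha_0\big(\tau_1-f_L(t)+\|\nu\|_L\big)=\frac{\alpha_0}{V}\int(V+2P\cdot L-3P^2).
\end{equation}
Since $f_L(t)\le\tau_1$, we have in particular $\Ent(\nu)\ge\alpha_0\|\nu\|_L$.

For nontrivial $v_i$, let $\Lambda_i$ be the set of $\tau\in(t_i,\tau_1)$ for which the coefficient of $F_i$ in $Z_\tau$ equals $(\tau-t_i)/c_i$. If $F_i=F_j$ with $i\ne j$, then $c_i\neq c_j$, so $\Lambda_i\cap\Lambda_j$ has at most one point. Thus $f_L$ is differentiable in $t_i$, and maximality of $t$ gives $\xi_i=\frac{2}{c_iV}\int_{\Lambda_i}P\cdot F_i$. As $A_X(v_i)=c_iA_X(F_i)$, we obtain
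\begin{equation}\label{eq:ent2}
\Ent(\nu)=\frac2V\int e(\tau),\qquad e(\tau)=\sum_{F\subset\operatorname{Supp}Z_\tau}A_X(F)\,P\cdot F.
\end{equation}

Put $N=\pi_*(Z_\tau+R)$. Then $L-N=\pi_*P$ is nef. Let $D$ be the divisor given by (b). By the negativity lemma, $Z_\tau+R\ge\pi^*N$. So each component $F$ of $\pi^*D$ lies in $Z_\tau$ or in $R$, and in the second case $P\cdot F=0$. Since $(X,D)$ is lc, $\ord_FD\le A_X(F)$. Hence $(L-N)\cdot D=P\cdot\pi^*D\le e(\tau)$.

Finally put $\rho=1-\kappa-\frac{2\mu}{3\alpha_0}>0$. In \eqref{eq:beta}, apply \eqref{eq:ent1} to the fraction $\frac{2\mu}{3\alpha_0}$ of the entropy and \eqref{eq:ent2} to the fraction $\kappa$. The terms in $P^2$ cancel. Using $L\cdot(-K-\frac23\mu L)=\frac13\mu V$, we are left with
$$\beta(\nu)\ge\rho\Ent(\nu)+\frac2V\int\Big(N\cdot(-K-\tfrac23\mu L)+\kappa e(\tau)\Big)\ge\rho\,\alpha_0\|\nu\|_L.$$
Theorem \ref{thm:val} now applies.
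\end{proof}

From now on $X$ is a del Pezzo surface of degree one, $E$ is a $(-1)$-curve, and $L=-K+aE$ with $0<a<1$. Then $L\cdot E=1-a$ and $V=1+2a-a^2\in(1,2)$. Moreover
$$\eta:=1-\mu=\frac{a(1-a)}{V}\in(0,\tfrac14).$$
Let $E'\sim-2K-E$ be the image of $E$ under the Bertini involution, which is another $(-1)$-curve. The class $-3K-E\sim-K+E'$ is nef, being pulled back from the anticanonical class of the del Pezzo surface obtained by contracting $E'$.

\begin{lemma}\label{lem:alpha}
Condition (a) of Proposition \ref{prop:surface} holds with $\alpha_0=\frac23$.
\end{lemma}

\begin{proof}
Let $D\equiv L$ be effective. Contracting $E$ sends $D$ to a numerically anticanonical divisor on a smooth del Pezzo surface of degree two. Such a divisor has log canonical threshold at least $\frac34$ \cite[Theorem 1.7]{Ch}. So $(X,\frac23D)$ is lc away from $E$.

Write $D=xE+D'$ with $E$ not in the support of $D'$. Intersecting with $-3K-E$ gives $4x\le2+4a$. Hence $x\le\frac32$ and $D'\cdot E=1-a+x\le\frac32$. By inversion of adjunction $(X,E+\frac23D')$ is lc along $E$, and hence so is $(X,\frac23D)$.
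\end{proof}

\begin{lemma}\label{lem:slice}
Condition (b) of Proposition \ref{prop:surface} holds with $\kappa=\frac45\eta$.
\end{lemma}

\begin{proof}
First, if $\Delta$ is an irreducible curve and $k=-K\cdot\Delta$, then $(X,\frac{5}{6k}\Delta)$ is lc. Indeed, the members of the pencil $|-K|$ are irreducible and reduced, with at worst nodes and cusps. This settles the case $\Delta\in|-K|$. Any other $\Delta$ has multiplicity at most $k$ at each point, as one sees by intersecting with a member of the pencil through that point.

Write $N=xE+N'$ with $E$ not in the support of $N'$. Put $d=-K\cdot N'$ and $y=N\cdot E$. As $L-N$ is nef, $y\le1-a$. We have
$$N\cdot(-K-\tfrac23\mu L)=\frac{1+2\eta}{3}(d+x)-\frac23\mu ay.$$
If $y\le0$ we take $D=0$. Otherwise $N'\neq0$, so $d>0$. Since $-3K-E$ is nef, $N'\cdot E=x+y\le3d$. The Hodge index theorem gives $N'^2\le d^2$. Therefore
$$\frac{(L-N)\cdot N'}{d}=\frac{d+(a-x)(x+y)-N'^2}{d}\ \ge\ 1-d+\frac{ay}{d}-3x.$$
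Some component $\Delta$ of $N'$, of anticanonical degree $k$, has $(L-N)\cdot\Delta/k$ at least as large as the left side. Take $D=\frac{5}{6k}\Delta$. Then
$$N\cdot(-K-\tfrac23\mu L)+\tfrac45\eta\,(L-N)\cdot D\ \ge\ \frac d3+\frac{1-4\eta}{3}x+\frac23\eta+\frac{2\eta\,ay}{3d}-\frac23\mu ay.$$
Now $\eta<\frac14$, $\mu<1$ and $ay\le a(1-a)=\eta V\le2\eta$. So the right side is at least
$$\frac d3+\frac{(ay)^2}{3d}-\frac23ay=\frac{(d-ay)^2}{3d}\ge0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dp}]
For $0<\lambda<1$, apply Proposition \ref{prop:surface} with $a=1-\lambda$. Lemmas \ref{lem:alpha} and \ref{lem:slice} give its hypotheses, and
$$\kappa+\frac{2\mu}{3\alpha_0}=\frac45(1-\mu)+\mu<1.$$
For $1<\lambda<\frac43$ we have
$$L_\lambda\equiv(3-2\lambda)\Big(-K+\frac{\lambda-1}{3-2\lambda}E'\Big),\qquad0<\frac{\lambda-1}{3-2\lambda}<1,$$
so the previous case applies to $E'$. The case $\lambda=1$ is Tian's criterion, since $\alpha(X,-K)\ge\frac56$ by \cite{Ch}. Thus $L_\lambda$ always contains a cscK metric. As $X$ has finite automorphism group, the Mabuchi functional is coercive by \cite{BDL}.
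\end{proof}

\begin{remark}
Theorem \ref{thm:main} alone already goes beyond Theorems \ref{thm:dervan} and \ref{thm:zhang} here. For $a=\frac12$ one has $\mu=\frac67$ and $s=\frac25$. The bound in (i) is then $\frac{23}{35}<\frac23$, so (i) holds by Lemma \ref{lem:alpha}. On the other hand $s<\frac23\mu$. Also $\frac1V\int_0^\infty\vol(L-xE)\,dx=\frac{67}{126}>\frac12$, so that $\delta<2$ and $(K+\delta L)\cdot E<0$.
\end{remark}

\end{document}
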